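\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\tM}{\widetilde M}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{On holomorphic self-maps of locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 32H50, 32J18, 37B40}
\keywords{locally conformally K\"ahler structure, Vaisman manifold, endomorphism, topological entropy}

\begin{document}

\begin{abstract}
We study surjective holomorphic self-maps of compact strict locally conformally K\"ahler (lcK) manifolds of complex dimension $n\ge3$. On an lcK manifold with potential, we show that the topological entropy of every such map is the logarithm of its degree, that the degree is an $(n+1)$-st power, and that the manifold is Vaisman unless the map is an automorphism. We also show that an arbitrary compact strict lcK manifold is Vaisman as soon as some self-map multiplies its Lee class by a rational number different from~$1$.
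\end{abstract}
\maketitle

\section{Introduction}

The topological entropy of a holomorphic self-map of a compact K\"ahler manifold is determined by cohomology. By the theorems of M.~Gromov \cite{gr} and Y.~Yomdin \cite{y}, it equals the logarithm of the spectral radius of the induced map on $H^*(M,\mR)$. Without a K\"ahler metric this formula may fail: on a compact quotient of $\mathrm{SL}(2,\mC)$ there are translations of positive entropy which are isotopic to the identity (see \cite{gh}). It is therefore natural to ask which non-K\"ahler manifolds still obey it. Gromov \cite{gr} treated the classical Hopf manifolds. In dimension $2$ one can use the classification of surfaces: S.~Cantat \cite{c} proved that automorphisms of non-K\"ahler surfaces have zero entropy, and Y.~Fujimoto and N.~Nakayama \cite{fn} determined the non-K\"ahler surfaces with non-invertible self-maps.

In this paper we consider the question in dimension $n\ge 3$ for {\it locally conformally K\"ahler (lcK)} manifolds. Their fundamental form is not closed, so the volumes which bound the entropy cannot be read off from cohomology. We answer the question completely for lcK manifolds with potential, a class which contains all Vaisman manifolds and all Hopf manifolds. For general lcK manifolds we answer it for the maps which rescale the Lee class by a rational factor different from~$1$. The other self-maps of lcK manifolds without potential, in particular those which fix the Lee class, are not covered by our results.

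Section~\ref{prelim} collects the facts about lcK manifolds that we quote. In Section~\ref{entropy} we attach to each self-map of an lcK manifold with potential a positive number $a$, its multiplier, and show that the entropy vanishes if $a\le1$. In Section~\ref{vaisman} we compute the degree and the entropy of a self-map of a Vaisman manifold with $a>1$.

In Section~\ref{potential} we show that a self-map with $a>1$ forces the manifold to be Vaisman. This leads to Theorem~\ref{mainpot}: on an lcK manifold with potential, the multiplier is an integer, the degree is $a^{n+1}$ and the entropy is $(n+1)\log a$. In particular the Gromov--Yomdin formula holds, and automorphisms have zero entropy.

In Section~\ref{general} we drop the assumption that a potential exists. Using the generic twisted $dd^c$-lemma of C.~Pan and L.~Sheng \cite{ps}, we show in Theorem~\ref{maingen} that a compact strict lcK manifold with a self-map rescaling the Lee class as above is Vaisman. As a corollary, if $b_1=1$ and the manifold is not Vaisman, then every self-map acts trivially on $H^1(M,\mR)$.

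\section{Preliminaries on lcK manifolds}\label{prelim}

Throughout, $(M,J)$ is a compact connected complex manifold of complex dimension $n\ge3$, and a {\it self-map} is a surjective holomorphic map $f\colon M\to M$. For a real $1$-form $\xi$ we put $\xi^c:=-\xi\circ J$, and for a function $u$ we put $d^cu:=(du)^c$. If $\xi$ is closed, then $d\xi^c$ is a real $(1,1)$-form. For any real $1$-forms $\xi,\eta$, the forms $\xi\wedge\eta^c$ and $\eta\wedge\xi^c$ have the same $(1,1)$-part, and
\begin{equation}\label{cs}
0\le(\xi+\eta)\wedge(\xi+\eta)^c\le 2\,\xi\wedge\xi^c+2\,\eta\wedge\eta^c.
\end{equation}
We denote by $W$ the space of real parts of closed holomorphic $1$-forms. Its elements satisfy $d\beta=d\beta^c=0$, so their local primitives are pluriharmonic. By the maximum principle $W$ injects into $H^1(M,\mR)$, and we identify it with its image.

A Hermitian form $\omega$ is lcK if $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the {\it Lee form}. We always assume that $\omega$ is {\it strict}, {\em i.e.} that the Lee class $[\theta]$ is non-zero. Let $\Gamma\subset\mR$ be the group of periods of $\theta$, and let $\tM\to M$ be the smallest covering on which $\theta$ is exact, $\theta=d\varphi$. Then $\tilde\omega:=e^{-\varphi}\omega$ is K\"ahler, and we identify the deck group with $\Gamma$ in such a way that $\gamma^*\tilde\omega=e^{\gamma}\tilde\omega$. A form $\alpha$ on $\tM$ has {\it weight} $s\in\mR$ if $\gamma^*\alpha=e^{s\gamma}\alpha$ for all $\gamma\in\Gamma$. The cohomology of the forms of weight $s$ is the Morse--Novikov cohomology $H^*_{s\theta}(M)$.

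\begin{definition}
A closed real $1$-form $\xi$ on $M$ is {\it positive} if the $(1,1)$-form
$$\omega_\xi:=d\xi^c+\xi\wedge\xi^c$$
is positive definite. We say that $M$ is {\it lcK with potential} if it carries a positive form.
\end{definition}

Locally $\xi=du$ and $\omega_\xi=e^{-u}dd^ce^u$. Thus $\omega_\xi$ is lcK with Lee form $-\xi$, and $e^u$ is a positive automorphic K\"ahler potential on $\tM$. An lcK metric is {\it Vaisman} if its Lee form is parallel. After rescaling, a Vaisman form equals $\omega_\xi$ for a positive form $\xi$ with $d\xi^c\ge0$. Quotients of $\mC^N\setminus\{0\}$ by diagonal contractions carry Vaisman metrics, and so do their compact submanifolds of dimension at least $2$. We refer to \cite{ovbook} for these facts.

We need three results of L.~Ornea and M.~Verbitsky. For Vaisman manifolds, the first one is due to K.~Tsukada \cite{ts}.

\begin{theorem}[\cite{ovlee}, \cite{ovpot}, \cite{ovpos}]\label{ov}
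The following assertions hold:
\begin{enumerate}[label=$(\roman*)$]
\item If $\xi$ is a positive form, then $H^1(M,\mR)=\mR[\xi]\oplus W$, and every class in the open half-space $\mR_{>0}[\xi]+W$ contains a positive form.
\item If $\xi$ is a positive form with period group $\mZ$, and $\xi=du$ on $\tM$, then $\tM$ embeds as a closed submanifold of some $\mC^N\setminus\{0\}$, in such a way that the deck transformation $F$ with $u\circ F=u-1$ is the restriction of a linear contraction.
\item If the K\"ahler form on the covering $\tM$ of a strict lcK manifold is $dd^c\psi$, for a real function $\psi$ of the same weight, then $M$ is lcK with potential.
\end{enumerate}
\end{theorem}

The next two results hold on all compact strict lcK manifolds. If $\eta$ is a Gauduchon form, {\em i.e.} a Hermitian form with $dd^c\eta^{n-1}=0$, then $\deg_\eta[\xi]:=\int_Md\xi^c\wedge\eta^{n-1}$ is a linear form on $H^1(M,\mR)$ which vanishes on $W$.

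\begin{theorem}[Pan--Sheng--You, \cite{psy}]\label{psef}
For every Gauduchon form $\eta$ we have $\deg_\eta[-\theta]>0$. Moreover, there is an integrable function $g$ on $M$ such that $-d\theta^c+dd^cg$ is a positive current.
\end{theorem}

\begin{theorem}[Pan--Sheng, {\cite[Theorem 1.1 and Corollary 1.2]{ps}}]\label{ddc}
There is a locally finite subset of $\mR$ such that, for $s$ outside this subset, every real $(1,1)$-form which is the differential of a form of weight $s$ equals $dd^c\psi$ for a real function $\psi$ of weight $s$.
\end{theorem}

\section{The entropy of self-maps}\label{entropy}

For a self-map $f$ and any Hermitian form $\omega$, the topological entropy satisfies
\begin{equation}\label{bounds}
\log\deg f\le\htop(f)\le\limsup_{k\to\infty}\frac1k\log\int_M\Big(\sum_{j=0}^{k-1}(f^j)^*\omega\Big)^n.
\end{equation}
The first inequality is due to M.~Misiurewicz and F.~Przytycki \cite{mp}, the second one to Gromov \cite{gr}. The latter does not require $\omega$ to be closed. Indeed, the integral is $n!$ times the volume of the graph of $(\mathrm{id},f,\dots,f^{k-1})$ in $M^k$. Lelong's inequality, applied in products of charts, bounds from below the volume of this graph in an $\varepsilon$-ball centred on it, uniformly in $k$.

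We estimate the integral by the Chern--Levine--Nirenberg inequality \cite[Chapter III]{d}: if $B'\Subset B$ are balls in $\mC^n$ and $\psi_1,\dots,\psi_n$ are smooth, bounded and plurisubharmonic on $B$, then
\begin{equation}\label{cln}
\int_{B'}dd^c\psi_1\wedge\dots\wedge dd^c\psi_n\le C(B',B)\,\sup_B|\psi_1|\cdots\sup_B|\psi_n|.
\end{equation}
We fix finitely many pairs of balls $B'\Subset B$, each $B$ relatively compact in a chart, such that the balls $B'$ cover $M$. The letter $C$ denotes constants which do not depend on the number of iterations.

Since $\deg f\neq0$, the map $f^*$ is bijective on $H^1(M,\mR)$. It clearly preserves $W$.

\begin{lemma}\label{sign}
Let $f$ be a self-map of a strict lcK manifold. If $f^*[\theta]-a[\theta]\in W$ for some $a\in\mR$, then $a>0$.
\end{lemma}

\begin{proof}
Since $f$ is surjective, the positive current of Theorem~\ref{psef} can be pulled back, by composing its local plurisubharmonic potentials with $f$. Pairing the result with $\eta^{n-1}$ yields $\deg_\eta f^*[-\theta]\ge0$. As $\deg_\eta[-\theta]>0$, we get $a\ge0$. Finally $a\ne0$, because $[\theta]\notin W$ and $f^*$ is bijective on $H^1(M,\mR)/W$.
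\end{proof}

\begin{definition}
Let $M$ be lcK with potential. The {\it multiplier} of a self-map $f$ is the number $a>0$ by which $f^*$ acts on the line $H^1(M,\mR)/W$.
\end{definition}

\begin{lemma}\label{finite}
Every self-map of an lcK manifold with potential has finite fibres.
\end{lemma}

\begin{proof}
Let $\xi$ be a positive form. By Theorem~\ref{ov}$(i)$ and Lemma~\ref{sign}, $f^*\xi+dg$ is positive for some function $g$. If $\xi=du$ near a point $x$, then $e^{u\circ f+g}$ is strictly plurisubharmonic near the compact analytic set $f^{-1}(x)$. This set is therefore finite.
\end{proof}

\begin{proposition}\label{zero}
Let $f$ be a self-map of an lcK manifold with potential. If its multiplier satisfies $a\le1$, then $\htop(f)=0$.
\end{proposition}

\begin{proof}
The generalized eigenspace of $f^*$ for the eigenvalue $a$ projects onto $H^1(M,\mR)/W$. We choose a closed form $\xi$ whose class lies in this eigenspace and in the half-space of Theorem~\ref{ov}$(i)$. Then $f^*\xi=a\xi+\beta+db$, where $b$ is a function and $\beta\in W$ belongs to the same generalized eigenspace. By iteration,
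$$(f^k)^*\xi=a^k\xi+\beta_k+db_k,$$
where
$$\beta_k=\sum_{j<k}a^{k-1-j}(f^j)^*\beta,\qquad b_k=\sum_{j<k}a^{k-1-j}\,b\circ f^j.$$
Since $a\le1$, we have $|\beta_k|\le C(1+k)^C$ and $|b_k|\le k\|b\|$, where $\|b\|:=\max|b|$.

Fix $s>0$. By Theorem~\ref{ov}$(i)$ there is a function $g$ such that $\xi_s:=s\xi+dg$ is positive. We put $\omega:=\omega_{\xi_s}$. From now on $C$ may depend on $s$. On one of the balls $B$, with coordinates $z$, write $\xi=du$ and
$$v_k:=sa^ku+sb_k+g\circ f^k,\qquad m_k:=\sup_B|v_k|\le s\|b\|k+C.$$
Then $(f^k)^*\xi_s=dv_k+s\beta_k$. Using \eqref{cs} and $d\beta_k^c=0$, we obtain
\begin{align*}
0\le(f^k)^*\omega&\le dd^cv_k+2\,dv_k\wedge d^cv_k+2s^2\beta_k\wedge\beta_k^c\\
&=\tfrac12e^{-2v_k}\big(dd^ce^{2v_k}+4s^2e^{2v_k}\beta_k\wedge\beta_k^c\big).
\end{align*}
The form in parentheses is thus non-negative. It is at most $dd^c\psi_k$, where
$$\psi_k:=e^{2v_k}+C(1+k)^Ce^{2m_k}|z|^2.$$
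Hence $(f^k)^*\omega\le\frac12e^{2m_k}dd^c\psi_k$. Summing up, we get on $B$
$$\sum_{j<k}(f^j)^*\omega\le dd^c\Psi,\qquad |\Psi|\le C(1+k)^Ce^{4s\|b\|k}.$$
Now \eqref{bounds} and \eqref{cln} give $\htop(f)\le4ns\|b\|$. The function $b$ does not depend on $s$, so the claim follows by letting $s$ tend to $0$.
\end{proof}

\section{Self-maps of Vaisman manifolds}\label{vaisman}

Let $\Phi$ be either the constant $1$, or $i\alpha\wedge\bar\alpha$ for a closed holomorphic $1$-form $\alpha$. We put $m:=n-1$ in the first case and $m:=n-2$ in the second, so that $m\ge1$. For a closed real $1$-form $\xi$ we define
$$I_\Phi(\xi):=\int_M\xi\wedge\xi^c\wedge(d\xi^c)^m\wedge\Phi.$$
If $d\xi^c\ge0$, then $(d\xi^c)^{m+1}\wedge\Phi$ is a non-negative exact form of top degree, whence
\begin{equation}\label{vanish}
(d\xi^c)^{m+1}\wedge\Phi=0.
\end{equation}

\begin{lemma}\label{invariant}
Among the closed forms $\xi$ with $d\xi^c\ge0$, the number $I_\Phi(\xi)$ depends only on the class of $\xi$ in $H^1(M,\mR)/W$.
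\end{lemma}

\begin{proof}
Put $T:=d\xi^c$. Adding $\beta\in W$ to $\xi$ does not change $T$. It changes $I_\Phi$ by the integral of $(2\xi+\beta)\wedge\beta^c\wedge T^m\wedge\Phi$. This form is exact, since all its factors are closed and $T$ is exact.

Now let $g$ be a function. Stokes' theorem gives
$$\int_M\xi\wedge d^cg\wedge T^m\wedge\Phi=\int_Mdg\wedge\xi^c\wedge T^m\wedge\Phi=-\int_Mg\,T^{m+1}\wedge\Phi.$$
The integral of $\xi\wedge\xi^c\wedge dd^cg\wedge T^{m-1}\wedge\Phi$ has the same value, because
$$d(\xi\wedge\xi^c\wedge d^cg)=\xi\wedge\xi^c\wedge dd^cg-\xi\wedge d^cg\wedge T.$$
The derivative of $I_\Phi$ at $\xi$ in the direction $dg$ is therefore $-(m+2)\int_Mg\,T^{m+1}\wedge\Phi$. By \eqref{vanish}, it vanishes along any segment of cohomologous forms with $d\xi^c\ge0$.
\end{proof}

\begin{proposition}\label{vais}
Let $f$ be a self-map of a Vaisman manifold, with multiplier $a>1$. Then $a$ is an integer, $\deg f=a^{n+1}$, and $\htop(f)=\log\deg f$.
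\end{proposition}

\begin{proof}
Let $\xi$ be a positive form with $T:=d\xi^c\ge0$. By \eqref{vanish},
$$(m+1)I_\Phi(\xi)=\int_M\omega_\xi^{m+1}\wedge\Phi,$$
which is positive unless $\Phi=0$. In particular $\|\alpha\|^2:=I_{i\alpha\wedge\bar\alpha}(\xi)$ is a Hermitian norm on the space of closed holomorphic $1$-forms. Lemma~\ref{invariant} yields
$$\deg f\cdot I_\Phi(\xi)=I_{f^*\Phi}(f^*\xi)=I_{f^*\Phi}(a\xi)=a^{m+2}I_{f^*\Phi}(\xi).$$
Taking $\Phi=1$ we get $\deg f=a^{n+1}$, and taking $\Phi=i\alpha\wedge\bar\alpha$ we then get $\|f^*\alpha\|^2=a\|\alpha\|^2$. So the eigenvalues of $f^*$ on $W$ have modulus $\sqrt a$. The Galois conjugates of $a$ are eigenvalues of $f^*$ on $H^1(M,\mC)$, and they have modulus $a$ because $a^{n+1}\in\mZ$. Hence the algebraic integer $a$ has no other conjugate, {\em i.e.} $a\in\mZ$.

Since $f^*-a$ is invertible on $W$, there is $\beta\in W$ such that $[\xi+\beta]$ is an eigenvector of $f^*$. The form $\xi+\beta$ is again positive. Indeed, $T$ has rank $n-1$ everywhere, because $\omega_\xi>0$ and $T^n=0$, and \eqref{vanish} shows that closed holomorphic $1$-forms vanish on $\ker T$. We may thus assume that $f^*\xi=a\xi+db$ for some function $b$.

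It remains to estimate the integral in \eqref{bounds} for $\omega:=\omega_\xi$. We put
$$\xi_k:=a^{-k}(f^k)^*\xi=\xi+dg_k,\qquad g_k:=\sum_{j<k}a^{-j-1}\,b\circ f^j,\qquad T_k:=d\xi_k^c\ge0.$$
For $l\le k$, the function $w:=g_l-g_k$ satisfies $|w|\le Ca^{-l}$ and $dd^cw=T_l-T_k$. Therefore
$$2\,dw\wedge d^cw=dd^c(w^2)-2w(T_l-T_k)\le dd^c(w^2)+2Ca^{-l}(T_l+T_k).$$
Together with \eqref{cs}, this gives
$$(f^l)^*\omega=a^lT_l+a^{2l}\xi_l\wedge\xi_l^c\le2a^{2l}\xi_k\wedge\xi_k^c+\Theta_l,$$
where
$$\Theta_l:=a^lT_l+2Ca^l(T_l+T_k)+a^{2l}dd^c(w^2)\ge0.$$
On each ball $B$, the forms $\xi_k$ have uniformly bounded plurisubharmonic primitives $v_k$, which we choose non-negative. Hence $\Theta_l$ has a potential on $B$ bounded by $Ca^l$. Summing over $l<k$, we obtain
$$\sum_{l<k}(f^l)^*\omega\le Ca^{2k}\xi_k\wedge\xi_k^c+dd^c\Psi,$$
with $\Psi$ plurisubharmonic and $|\Psi|\le Ca^k$. The form $\xi_k\wedge\xi_k^c$ has square zero and is at most $\frac12dd^c(v_k^2)$. So \eqref{cln} yields
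$$\int_M\Big(\sum_{l<k}(f^l)^*\omega\Big)^n\le Ca^{nk}+Ca^{2k}a^{(n-1)k}\le C(\deg f)^k,$$
and we conclude by \eqref{bounds}.
\end{proof}

\section{Self-maps of lcK manifolds with potential}\label{potential}

Let $M$ be lcK with potential. By Theorem~\ref{ov}$(i)$, it carries a positive form $\xi$ with period group $\mZ$. We fix $u$, $F$ and an embedding $\tM\subset\mC^N\setminus\{0\}$ as in Theorem~\ref{ov}$(ii)$.

Let $F=SU$ be the Jordan decomposition of $F$, with $U$ unipotent. We choose linear coordinates in which $S$ is diagonal, with eigenvalues of moduli $e^{-w_1},\dots,e^{-w_N}$, where $w_i>0$. We put
$$D_\zeta:=\mathrm{diag}(e^{w_1\zeta},\dots,e^{w_N\zeta})\quad(\zeta\in\mC),\qquad\rho(z):=\max_i\frac{\log|z_i|}{w_i}.$$
The function $\rho$ is continuous and plurisubharmonic on $\mC^N\setminus\{0\}$. It satisfies $\rho\circ S=\rho-1$ and $\rho\circ D_\zeta=\rho+\mathrm{Re}\,\zeta$. The first part of the next lemma is a standard argument, which we take from \cite{ovbook}.

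\begin{lemma}\label{jordan}
The submanifold $\tM$ is invariant under $S$, $U$ and all $D_\zeta$. Moreover,
\begin{equation}\label{log}
|u-\rho|\le C\log(2+|u|)\quad\text{on }\tM.
\end{equation}
\end{lemma}

\begin{proof}
By the Remmert--Stein theorem, $\tM\cup\{0\}$ is analytic. Let $\mathcal I$ be its ideal in the local ring $(\mathcal O,\mathfrak m)$ of $\mC^N$ at $0$. The image of $\mathcal I$ in $\mathcal O/\mathfrak m^k$ is invariant under $F^*$, hence under its semisimple part $S^*$. It is also invariant under $D_\zeta^*$, which acts on the $\lambda$-eigenspace of $S^*$ as the scalar $|\lambda|^{-\zeta}$. By Krull's theorem, $S$ and $D_\zeta$ preserve $\mathcal I$. They commute with the contraction $F$, so they preserve $\tM$, and so does $U=S^{-1}F$.

Every point of $\tM$ has the form $x=F^jx_0$, with $j\in\mZ$ and $x_0$ in a fixed compact set. Then $u(x)=u(x_0)-j$ and $\rho(x)=\rho(U^jx_0)-j$. The norms of $U^j$ and $U^{-j}$ grow polynomially in $|j|$, so $|\rho(U^jx_0)|\le C\log(2+|j|)$. This proves \eqref{log}.
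\end{proof}

\begin{lemma}\label{criterion}
If $G:=u+g$ is plurisubharmonic on $\tM$ for some continuous function $g$ on $M$, then $M$ is Vaisman.
\end{lemma}

\begin{proof}
By \eqref{log} we have $|G-\rho|\le C\log(2+|\rho|)$. Let $x\in\tM$ with $\rho(x)=0$. The function
$$\zeta\mapsto(G-\rho)(D_\zeta x)=G(D_\zeta x)-\mathrm{Re}\,\zeta$$
is subharmonic on $\mC$ and bounded on vertical strips. By the three lines theorem, its supremum on the line $\mathrm{Re}\,\zeta=t$ is a convex function of $t$. This convex function is at most $C\log(2+|t|)$, so it is constant. Every point of $\tM$ has the form $D_\zeta x$ with $\rho(x)=0$, hence $G\le\rho+C$ on $\tM$.

For $x\in\tM$ and $j\in\mZ$ we deduce
$$G(U^jx)=G(F^jS^{-j}x)=G(S^{-j}x)-j\le\rho(x)+C.$$
The sublevel sets of $G$ are bounded in $\mC^N$. Thus the polynomial sequence $U^jx$ is bounded, and $Ux=x$. This shows that $F=S$ on $\tM$. Consequently $M$ is a submanifold of the diagonal Hopf manifold $(\mC^N\setminus\{0\})/\langle S\rangle$, so it is Vaisman.
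\end{proof}

A function $G$ as in Lemma~\ref{criterion} is provided by the usual construction of the Green function of a polynomial map (see {\em e.g.} \cite{hp}).

\begin{proposition}\label{green}
If an lcK manifold with potential has a self-map with multiplier $a>1$, then it is Vaisman.
\end{proposition}

\begin{proof}
Write $f^*\xi=a\xi+\beta+db$ with $\beta\in W$. Then
$$a^{-k}(f^k)^*\xi=\xi+\beta_k+dg_k,\qquad\beta_k\in W,\qquad g_k=\sum_{j<k}a^{-j-1}\,b\circ f^j,$$
and $g_k$ converges uniformly to a continuous function $g$ on $M$. The map $f$ need not lift to $\tM$, so we pull back $u$ and $\rho$ to the universal covering and choose there a lift $\hat f$ of $f$. We have
$$a^{-k}\,u\circ\hat f^k=u+g_k+p_k,$$
where $p_k$ is a primitive of $\beta_k$, hence pluriharmonic.

Both $\hat f$ and $u$ are Lipschitz with respect to a metric pulled back from $M$. Therefore $|u\circ\hat f^k|$ grows at most exponentially in $k$, uniformly on compact sets. By \eqref{log}, $(u-\rho)\circ\hat f^k$ grows at most linearly on compact sets. It follows that the plurisubharmonic functions
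$$a^{-k}\rho\circ\hat f^k-p_k$$
converge locally uniformly to $u+g$. So $u+g$ is plurisubharmonic, and Lemma~\ref{criterion} applies.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{mainpot}
Let $M$ be a compact lcK manifold with potential of complex dimension $n\ge3$, and let $f\colon M\to M$ be a surjective holomorphic map. Then the multiplier $a$ of $f$ is a positive integer, and
$$\deg f=a^{n+1},\qquad\htop(f)=\log\deg f.$$
If $f$ is not an automorphism, then $M$ is Vaisman.
\end{theorem}

\begin{proof}
If $a>1$, all assertions follow from Propositions~\ref{green} and~\ref{vais}.

Assume that $a\le1$. Then $\htop(f)=0$ by Proposition~\ref{zero}, and $\deg f=1$ by \eqref{bounds}. Since $f$ is finite by Lemma~\ref{finite}, it is an automorphism. If we had $a<1$, then $f^{-1}$ would have multiplier $a^{-1}>1$, hence degree $a^{-n-1}>1$ by the first case, which is absurd. Thus $a=1$.
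\end{proof}

\begin{corollary}
On a compact lcK manifold with potential of dimension $n\ge3$, the entropy of every self-map $f$ is the logarithm of the spectral radius $r$ of $f^*$ on $H^*(M,\mR)$. Every automorphism has zero entropy.
\end{corollary}

\begin{proof}
The degree is an eigenvalue of $f^*$, and $\log r\le\htop(f)$ by \cite{y}. Hence $\log\deg f\le\log r\le\htop(f)=\log\deg f$.
\end{proof}

\section{Self-maps which rescale the Lee class}\label{general}

In this section $(M,\omega,\theta)$ is an arbitrary compact strict lcK manifold, and $f$ is a self-map such that $f^*[\theta]=a[\theta]$ for a rational number $a\neq1$.

The period group satisfies $a\Gamma\subset\Gamma$ and is finitely generated, so $a$ is an integer. By Lemma~\ref{sign}, $a\ge2$. The map $f$ lifts to a map $\tilde f\colon\tM\to\tM$ with
$$\tilde f\circ\gamma=(a\gamma)\circ\tilde f,\qquad\forall\gamma\in\Gamma.$$
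This lift induces a holomorphic map $f'\colon M\to M':=\tM/a\Gamma$ of non-zero degree, whose composition with the finite covering $M'\to M$ is $f$. Since $\gamma\mapsto a\gamma$ is an isomorphism from $\Gamma$ to $a\Gamma$, the map $\tilde f$ is the pull-back of $f'$ to the covering $\tM\to M'$. In particular it is proper and surjective.

\begin{lemma}\label{novikov}
We have $H^2_{s\theta}(M)=0$ for all but finitely many $s\in\mR$, and also for $s=1$.
\end{lemma}

\begin{proof}
Let $L_\kappa$ denote the local system on $M$ defined by a character $\kappa\in\mathrm{Hom}(\Gamma,\mC^*)$. The cohomology of $M'$ with coefficients in $L_\kappa$ is the direct sum of the spaces $H^*(M,L_{\kappa\epsilon})$, where $\epsilon$ runs over the characters of $\Gamma/a\Gamma$. A map of non-zero degree is injective on cohomology with coefficients in a complex local system. Thus $f'$ induces an injection
\begin{equation}\label{inj}
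\bigoplus_{\epsilon}H^2(M,L_{\kappa\epsilon})\hookrightarrow H^2(M,L_{\kappa^a}).
\end{equation}
Let $b$ be the minimum of $\dim H^2(M,L_\kappa)$. It is attained on a non-empty Zariski open subset of the torus $\mathrm{Hom}(\Gamma,\mC^*)$. Choosing $\kappa^a$ in this subset, we get $[\Gamma:a\Gamma]\,b\le b$ from \eqref{inj}. Since $[\Gamma:a\Gamma]\ge2$, it follows that $b=0$.

Hence there is a non-zero Laurent polynomial $\sum_\gamma c_\gamma\kappa(\gamma)$ outside whose zero set $H^2(M,L_\kappa)$ vanishes. On the characters $\gamma\mapsto e^{s\gamma}$ it becomes the exponential sum $\sum_\gamma c_\gamma e^{s\gamma}$. The exponents are real and distinct, so this sum has finitely many real zeros. This proves the first claim. The second one follows, because by \eqref{inj} the space $H^2_\theta(M)$ injects into $H^2_{a^k\theta}(M)$ for every $k$.
\end{proof}

The next lemma adapts to automorphic forms an argument of J.~Varouchas \cite{va}.

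\begin{lemma}\label{push}
For every $k\ge1$, there is a K\"ahler form of weight $a^{-k}$ on $\tM$.
\end{lemma}

\begin{proof}
By Lemma~\ref{novikov}, $\tilde\omega$ is exact, so $\tM$ contains no compact analytic subset of positive dimension. The proper map $h:=\tilde f^k$ is therefore finite.

Consider the current $h_*\tilde\omega$. On the preimage of a small ball, with coordinates $z$, we have $\tilde\omega=dd^cv$ for a smooth function $v$. The sum of the values of $v$ over the fibres of $h$, counted with multiplicities, is a continuous plurisubharmonic potential of $h_*\tilde\omega$, see \cite{va}. It is strictly plurisubharmonic, because $v-\varepsilon|z\circ h|^2$ is plurisubharmonic for small $\varepsilon>0$, after shrinking the ball.

Put $s:=a^{-k}$. We have $\gamma^*h_*\tilde\omega=e^{s\gamma}h_*\tilde\omega$ for all $\gamma\in a^k\Gamma$. Hence the finite sum
$$\Theta:=\sum_{[\gamma]\in\Gamma/a^k\Gamma}e^{-s\gamma}\gamma^*h_*\tilde\omega$$
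is well defined and has weight $s$. Its local potentials are continuous and strictly plurisubharmonic.

We now apply Richberg's smoothing procedure \cite[Chapter I]{d}. Given a continuous strictly plurisubharmonic function on a ball $B$, and $B'\Subset B$, it modifies the function on a compact subset of $B$. The new function is continuous and strictly plurisubharmonic, and it is smooth on $B'$ and wherever the old one was smooth. We do this successively on lifts of our finitely many balls $B\subset M$. Each time we extend the compactly supported correction to a function of weight $s$ on $\tM$, and add its $dd^c$ to $\Theta$. The result is a smooth K\"ahler form of weight $s$.
\end{proof}

\begin{theorem}\label{maingen}
Let $(M,\omega,\theta)$ be a compact strict lcK manifold of complex dimension $n\ge3$. Assume that a surjective holomorphic map $f\colon M\to M$ satisfies $f^*[\theta]=a[\theta]$ for some rational number $a\ne1$. Then $M$ admits a Vaisman metric, $a$ is an integer greater than $1$, and
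$$\deg f=a^{n+1},\qquad\htop(f)=\log\deg f.$$
\end{theorem}

\begin{proof}
We have already seen that $a\ge2$ is an integer. For large $k$, the weight $s=a^{-k}$ avoids both the finite exceptional set of Lemma~\ref{novikov} and the locally finite one of Theorem~\ref{ddc}. The K\"ahler form given by Lemma~\ref{push} is then the differential of a form of weight $s$, hence it equals $dd^c\psi$ for a real function $\psi$ of weight $s$. By Theorem~\ref{ov}$(iii)$, $M$ is lcK with potential.

By Theorem~\ref{psef}, the class $[\theta]$ does not lie in $W$. So the multiplier of $f$ is $a$, and we conclude by Propositions~\ref{green} and~\ref{vais}.
\end{proof}

If $b_1(M)=1$, every self-map multiplies the Lee class by an integer. We thus obtain:

\begin{corollary}
Let $M$ be a compact strict lcK manifold of dimension $n\ge3$ with $b_1(M)=1$. If $M$ admits no Vaisman metric, then every self-map of $M$ acts as the identity on $H^1(M,\mR)$.
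\end{corollary}

\begin{example}
On a diagonal Hopf manifold, the map $(z_1,\dots,z_n)\mapsto(z_1^a,\dots,z_n^a)$ induces a self-map with multiplier $a$, so all positive integers occur in Theorem~\ref{mainpot}.

The assumption $a\neq1$ in Theorem~\ref{maingen} cannot be replaced by $\deg f>1$. Indeed, the Oeljeklaus--Toma manifolds covered by $\mathbb H^{n-1}\times\mC$ are lcK \cite{ot} and admit no Vaisman metric (see \cite{ovbook}). Multiplication of all coordinates by an integer $q\ge2$ induces on them a covering map of degree $q^{n+1}$, which fixes the Lee class.
\end{example}

We do not know whether $\htop(f)=\log\deg f$ for every self-map of every compact strict lcK manifold. Our argument for maps fixing the Lee class relies on potentials of arbitrarily small weight, so it does not apply to Kato manifolds with $b_2>0$ or to Oeljeklaus--Toma manifolds.

\begin{thebibliography}{99}

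\bibitem{c} S.~Cantat, {\it Dynamique des automorphismes des surfaces projectives complexes}, C. R. Acad. Sci. Paris {\bf 328} (1999), 901--906.

\bibitem{d} J.-P.~Demailly, {\it Complex analytic and differential geometry}, online book, 2012.

\bibitem{fn} Y.~Fujimoto, N.~Nakayama, {\it Compact complex surfaces admitting non-trivial surjective endomorphisms}, Tohoku Math. J. {\bf 57} (2005), 395--426.

\bibitem{gh} \'E.~Ghys, {\it Holomorphic Anosov systems}, Invent. Math. {\bf 119} (1995), 585--614.

\bibitem{gr} M.~Gromov, {\it On the entropy of holomorphic maps}, Enseign. Math. {\bf 49} (2003), 217--235.

\bibitem{hp} J.~H.~Hubbard, P.~Papadopol, {\it Superattractive fixed points in $\mC^n$}, Indiana Univ. Math. J. {\bf 43} (1994), 321--365.

\bibitem{mp} M.~Misiurewicz, F.~Przytycki, {\it Topological entropy and degree of smooth mappings}, Bull. Acad. Polon. Sci. {\bf 25} (1977), 573--574.

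\bibitem{ot} K.~Oeljeklaus, M.~Toma, {\it Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier {\bf 55} (2005), 161--171.

\bibitem{ovpot} L.~Ornea, M.~Verbitsky, {\it Locally conformal K\"ahler manifolds with potential}, Math. Ann. {\bf 348} (2010), 25--33.

\bibitem{ovpos} L.~Ornea, M.~Verbitsky, {\it Positivity of LCK potential}, J. Geom. Anal. {\bf 29} (2019), 1479--1489.

\bibitem{ovlee} L.~Ornea, M.~Verbitsky, {\it Lee classes on LCK manifolds with potential}, Tohoku Math. J. {\bf 76} (2024), 105--125.

\bibitem{ovbook} L.~Ornea, M.~Verbitsky, {\it Principles of locally conformally K\"ahler geometry}, Progr. Math. {\bf 354}, Birkh\"auser, 2024.

\bibitem{ps} C.~Pan, L.~Sheng, {\it A generic twisted $dd^c$-lemma on compact locally conformally K\"ahler manifolds}, arXiv:2612.22422.

\bibitem{psy} C.~Pan, L.~Sheng, H.~You, {\it Weight-degree positivity for strict locally conformally K\"ahler manifolds}, arXiv:2612.01497.

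\bibitem{ts} K.~Tsukada, {\it Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. {\bf 93} (1994), 1--22.

\bibitem{va} J.~Varouchas, {\it Stabilit\'e de la classe des vari\'et\'es k\"ahl\'eriennes par certains morphismes propres}, Invent. Math. {\bf 77} (1984), 117--127.

\bibitem{y} Y.~Yomdin, {\it Volume growth and entropy}, Israel J. Math. {\bf 57} (1987), 285--300.

\end{thebibliography}

\end{document}
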